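\documentclass[10pt,a4paper]{extarticle}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate{label=(\arabic*)}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\newcommand{\TV}{d_{\mathrm{TV}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A giant component and rapid mixing on random algebraic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
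Consider the real solutions, on the $n$-dimensional sphere, of $n-k$ random polynomial equations of a common degree. They form a $k$-dimensional manifold whose degree can be exponential in $n$. We prove that for $k\ge C\log^2 n$ a single connected component carries all but a fraction $e^{-ck}$ of its volume. When the degree of the equations is fixed and $k\ge n/\sqrt{\log n}$, we prove that Brownian motion on the manifold mixes in polynomial time from most starting points. The proofs construct paths of exact solutions by running a solver on a continuous family of inputs.
\end{abstract}

\section{Introduction}

There are two general ways to integrate over, or sample from, a manifold $\cM$ given by polynomial equations. Markov chain methods move along $\cM$ in small steps \cite{LRS,ZHG}. The method of Breiding and Marigliano \cite{BM} intersects $\cM$ with random linear spaces. Slicing reaches every connected component, whereas a local chain stays in the component where it starts. But each slice requires all solutions of a polynomial system, and \cite{BM} identifies large degree as the obstacle to this approach. For $m$ equations of degree $d$, a slice has $d^m$ complex projective solutions.

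With many equations we therefore depend on local methods, and two questions decide whether they can be trusted.
\begin{enumerate}
\item Does one connected component carry nearly all the volume of $\cM$?
\item Does a local process reach the uniform distribution in polynomial time?
\end{enumerate}
In the worst case both answers are negative, as a product of circles and two-point sets shows. In this paper we study the standard average case. Let $F=(f_1,\dots,f_m)$ be a \emph{Kostlan system} of degree $d\ge2$ in $n+1$ variables:
\[
f_i(x)=\sum_{|a|=d}\binom{d}{a}^{1/2}\xi_{i,a}\,x^a,\qquad \xi_{i,a}\text{ i.i.d.\ standard Gaussian}.
\]
Throughout, $1\le m<n$ and
\[
\cM:=\{x\in\HS^n: F(x)=0\},\qquad k:=n-m.
\]
Almost surely $\cM$ is a smooth manifold of dimension $k$, or empty. We write $\mu$ for its normalized volume measure.

The first theorem answers question (1) when the number of equations is within $C\log^2 n$ of $n$ or smaller.

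\begin{theorem}\label{thm:giant}
There are absolute constants $C,c>0$ with the following property. Let $2\le d\le n$ and $k\ge C\log^2 n$. With probability $1-o(1)$ as $n\to\infty$:

(1) $\cM$ has a connected component of $\mu$-measure at least $1-e^{-ck}$.

(2) All pairs of points of $\cM$, except for a set of $\mu\otimes\mu$-measure at most $e^{-ck}$, are joined by a path in $\cM$ of length at most $n^{C\log n}$.
\end{theorem}

We do not claim that $\cM$ is connected. Arguments that exclude every spurious local minimum stop at $k$ of order $\sqrt n$, and the best earlier algorithm known to us for finding even one point of $\cM$ in polynomial time needs $k\ge C\sqrt{n\log n}$ in this range of degrees \cite{MS}.

The second theorem answers question (2) in a narrower range, which includes $m=\lfloor (1-\varepsilon)n\rfloor$ for every fixed $\varepsilon\in(0,1)$. Let $P_t(x,\cdot)$ be the law at time $t$ of Brownian motion on $\cM$, with generator $\Delta_{\cM}$, started at $x$.

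\begin{theorem}\label{thm:mixing}
Fix $d\ge2$ and $A>0$. There is $C=C(d,A)$ such that for $k\ge n/\sqrt{\log n}$ the following holds with probability $1-o(1)$.

(1) Every smooth map $g$ from $\cM$ to the unit ball of a Hilbert space satisfies
\[
\Var_\mu(g)\le n^C\int_{\cM}|\nabla g|^2\,\dd\mu+n^{-A}.
\]

(2) For all $t\ge n^C$ we have $\displaystyle\int_{\cM}\TV\big(P_t(x,\cdot),\mu\big)\,\dd\mu(x)\le n^{-A}$.
\end{theorem}

Both proofs follow the same plan. We construct a solver whose output depends continuously on its input. If it fails rarely enough compared with its Lipschitz constant, then it succeeds along an entire path of inputs, and its outputs trace a path in $\cM$. For Theorem~\ref{thm:giant} the solver takes only $O(\log n)$ steps. It sees so little of $F$ that each step meets fresh randomness. For Theorem~\ref{thm:mixing} the solver is a homotopy that distorts volume by a polynomial factor, so the resulting paths are spread evenly over $\cM$.

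\subsection{Outline}
Section~\ref{sec:applications} gives two applications. Section~\ref{sec:prelim} collects facts about Kostlan systems and Gaussian matrices. The theorems are proved in Sections~\ref{sec:giant} and~\ref{sec:mixing}. Section~\ref{sec:comparison} describes earlier work and the ideas taken from it, and Section~\ref{sec:discussion} lists what remains open.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix or tensor, $\|\cdot\|_F$ for the Frobenius norm, and $B^+$ for the pseudoinverse. For $x\in\HS^n$, the least of the $m$ singular values of $DF(x)|_{x^\perp}$ is $\sigma(x)$, and their product is $\Jac(x)$. The letters $C,c$ denote positive constants that may change from line to line. They are absolute, except that in Section~\ref{sec:mixing} they may depend on $d$. We always assume that $n$ is large, $d\le n$, and $k\ge C\log^2n$ for a large $C$.

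\section{Applications}\label{sec:applications}

\subsection{Application to statistical physics}
Macroscopic quantities of a constrained system are averages over its configuration manifold, and in practice they are estimated by time averages. Let $(B_t)$ be Brownian motion on $\cM$ with $B_0\sim\mu$, and let $|\varphi|\le1$. By Theorem~\ref{thm:mixing}(2), the covariance of $\varphi(B_0)$ and $\varphi(B_t)$ is at most $2n^{-A}$ for $t\ge n^C$. Hence, for $T=n^{C+A}$,
\[
\E\Big(\frac1T\int_0^T\varphi(B_t)\,\dd t-\int_{\cM}\varphi\,\dd\mu\Big)^2=O(n^{-A}).
\]
One trajectory of polynomial duration thus estimates the integral of any bounded function. Remark~\ref{rem:start} explains how to find a starting point.

\subsection{Application to topological data analysis}
By Theorem~\ref{thm:giant}(1), with high probability a uniform sample of $e^{ck/2}$ points lies in a single component of $\cM$. In the range of the theorem, even an exact sampler therefore needs superpolynomially many points before it meets a second component.

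\section{Preliminaries}\label{sec:prelim}

\subsection{Kostlan systems}
The law of $F$ is invariant under orthogonal transformations of the variables and of the equations. Fix $x\in\HS^n$. The vector $F(x)$ and the matrix $d^{-1/2}DF(x)|_{x^\perp}$ are standard Gaussian. The restriction of $D^2f_i(x)$ to $x^\perp$ is $\sqrt{d(d-1)}$ times a GOE matrix, normalized to have off-diagonal variance $1$. All these objects are independent.

By \cite[Lemma 2.1]{MS}, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:sup}
\sup_{|x|\le1}\|D^jF(x)\|\le Cd^j\sqrt{n\log d}\qquad(0\le j\le3).
\end{equation}
This event is convex and symmetric. By Anderson's inequality, the estimate therefore persists when $F$ is conditioned to vanish at given points.

The variable $\Jac(x)$ is $d^{m/2}$ times a product of independent $\chi$ variables with $k+1,\dots,n$ degrees of freedom. Put $\overline{\Jac}:=\E\Jac(x)$. For each fixed real $p$ we have $\E\chi_i^p/(\E\chi_i)^p=1+O_p(1/i)$, so
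\begin{equation}\label{eq:moments}
\E\big(\Jac(x)/\overline{\Jac}\big)^p\le(n/k)^{C_p}.
\end{equation}
The Kac--Rice formula \cite{AW} gives $\E\vol(\cM)=(2\pi)^{-m/2}\vol(\HS^n)\,\overline{\Jac}$. Subag \cite{SubagConc} proved that the variance of $\vol(\cM)/\E\vol(\cM)$ tends to $0$ as $n\to\infty$, uniformly in the number and the degrees of the equations. Thus
\begin{equation}\label{eq:conc}
\tfrac12\le\vol(\cM)/\E\vol(\cM)\le2\qquad\text{with probability }1-o(1).
\end{equation}

\subsection{Gaussian matrices}
For a standard Gaussian vector $z$ and a fixed matrix $B$, Gaussian concentration gives
\begin{equation}\label{eq:gauss}
|Bz|=\|B\|_F+O(\sqrt t\,\|B\|)\qquad\text{except with probability }2e^{-t},\quad t\ge1 .
\end{equation}

\begin{lemma}\label{lem:singular}
Let $G$ be a standard Gaussian $m\times n'$ matrix with $m+k/2\le n'\le n+1$. With probability at least $1-e^{-ck}$ the following holds for all $j$. The $j$-th smallest of the $m$ singular values of $G$ is at least $c(k+j)/\sqrt n$, and the $j$-th smallest eigenvalue of $G^TG$ is at most $Cj^2/n$.
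\end{lemma}
\begin{proof}
Note that $n'\ge n/2$. By interlacing, the $j$-th smallest singular value is at least the least singular value of the first $m-j+1$ rows. By \cite{RV}, the latter is below $\varepsilon(\sqrt{n'}-\sqrt{m-j})$ with probability at most $(C\varepsilon)^{n'-m+j}+e^{-cn'}$. Take $\varepsilon$ to be a small constant and sum over $j$.

The upper bound is trivial for $j\le n'-m$. For larger $j$, add rows to make $G$ square, which can only increase $G^TG$. The $j$-th smallest singular value of a square Gaussian matrix is at most $Cj/\sqrt{n'}$, except with probability $e^{-cj}$ \cite{Szarek,Wei}. Sum over $j>k/2$.
\end{proof}

\subsection{Exploring a random system}\label{sec:explore}
Fix a subspace $E\subset\R^{n+1}$ of codimension $\lfloor k/2\rfloor$ and a plane $V_0\subset E$. We allow $F$ to be conditioned to vanish at two points of $V_0$. For a subspace $V\subset E$, let $W$ be its orthogonal complement in $E$, and expand $F|_E$ in coordinates on $V$ and $W$. The terms of degree at most one in the coordinates of $W$ form the \emph{jet along $V$}. The other terms form the \emph{remainder along $V$}.

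An \emph{exploration} is a chain $V_0\subset V_1\subset\dots\subset V_r\subset E$ in which each $V_{s+1}$ has dimension one more than $V_s$, and is determined by the jet along $V_s$ and by randomness independent of $F$.

\begin{lemma}\label{lem:explore}
(1) Given the auxiliary randomness and the jet along $V_s$, the remainder along $V_s$ has the law that it would have if $V_s$ were fixed in advance.

(2) Suppose that $(r+2)\log n\le ck$. With probability at least $1-e^{-ck}$, for all $s\le r$ and all unit vectors $x\in V_s$, the matrix $M=d^{-1/2}DF(x)|_{W_s}$ has these properties:
\begin{enumerate}[label=(\alph*)]
\item $\tr(MM^T+J^2/n)^{-1}\le Cn/J$ for all $J\ge k$.
\item For $0<J\le n$, the operator $P=(J^2/n)(M^TM+J^2/n)^{-1}$ on $W_s$ satisfies
\[c\max(J,k)\le\tr P^2\le\tr P\le C\max(J,k).\]
\item At most $k/8$ of the $m$ singular values of $M$ are smaller than $ck/\sqrt n$.
\end{enumerate}
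\end{lemma}
\begin{proof}
The jet and the remainder along a fixed subspace are independent, and the conditioning affects only the jet along $V_0$. Passing from $V_s$ to $V_{s+1}$ reveals an orthogonal projection of the remainder, and this projection is chosen using earlier information only. Part (1) follows by induction.

For (2), let $b_1,\dots,b_{r+2}$ be the orthonormal basis obtained by successively extending a basis of $V_0$. For $x=\sum_j y_jb_j\in V_s$ we have
\[
d^{-1/2}DF(x)|_{W_s}=\widetilde M(y)|_{W_s},\qquad \widetilde M(y):=\sum_{|a|=d-1}\binom{d-1}{a}^{1/2}y^a\,G_a .
\]
Here $G_a$ is revealed at the first time $s'$ at which $V_{s'}$ contains all $b_j$ with $a_j>0$. By (1), it is then a standard Gaussian matrix on $W_{s'}$, independent of the past and of the other matrices revealed at that time. Extend it to $E$ by independent Gaussian columns on $V_{s'}$. The extended matrices $G_a$ are i.i.d.\ standard Gaussian.

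For each fixed unit vector $y$, the matrix $\widetilde M(y)$ is therefore standard Gaussian. It is $n^C$-Lipschitz in $y$, by \eqref{eq:sup} applied to its entries (or directly if $d=2$). A union bound over a net of $n^{C(r+2)}$ points shows that Lemma~\ref{lem:singular} holds for all unit $y$ at once, with adjusted constants.

Restricting to $W_s$ changes $\widetilde M\widetilde M^T$ by a matrix of rank at most $r+2\le k/8$. This gives (c). It also gives, for every $\eta>0$,
\[
\tr(MM^T+\eta^2)^{-1}\le\frac{k}{8\eta^2}+\sum_{j\ge1}\frac1{c^2j^2/n+\eta^2}\le\frac{k}{8\eta^2}+\frac{C\sqrt n}{\eta}.
\]
Taking $\eta=J/\sqrt n$ proves (a). It also proves the upper bound in (b), because
\[
\tr P=\dim W_s-m+\eta^2\tr(MM^T+\eta^2)^{-1}.
\]
Finally, $\tr P^2$ is at least a quarter of the number of eigenvalues of $M^TM$ that are at most $J^2/n$. This number is at least $\dim W_s-m\ge k/4$. By interlacing and Lemma~\ref{lem:singular}, it is also at least $cJ-k/8$. This proves the lower bound in (b).
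\end{proof}

\section{Proof of Theorem \ref{thm:giant}}\label{sec:giant}

\subsection{One step of the solver}
A regularized Newton step removes the residual $F(x)$ except in the directions where $DF(x)$ is nearly singular. We reduce what is left by using the Hessian in the nearly singular directions. The two moves are made together and are orthogonal to everything explored so far.

Let $\beta>0$ be a small absolute constant and put $\gamma:=\beta^2$. To a \emph{level} $\Theta\in(0,\beta]$ we associate
\[
J:=\max\Big(\frac{n\Theta}{\beta^2},k\Big),\quad K:=\max\Big(\frac{n\Theta}{\beta},k\Big),\quad
\eta:=\frac J{\sqrt n},\quad \eta_1:=\frac{\sqrt n\,\Theta}{\beta},\quad \alpha^2:=\gamma\eta\sqrt{\frac\Theta K}.
\]
We have $\beta J\le K\le J\le n/\beta$. Direct substitution gives
\begin{equation}\label{eq:parameters}
\beta\Theta\le\alpha^2\le\beta\sqrt\Theta,\qquad
\frac{n\Theta}J\le\beta^2,\qquad
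\frac{n\alpha^4}J\le\beta\gamma\Theta,\qquad
\frac{\alpha^2\eta_1^2}{\eta^2}\le\sqrt\beta\,\gamma\Theta,\qquad
\sqrt k\,\alpha^2\le\eta\sqrt\Theta .
\end{equation}

A \emph{state} is a pair $(x,V)$, where $V$ is the current subspace of an exploration and $x\in V$ is a unit vector determined by the information revealed so far. Put $M:=d^{-1/2}DF(x)|_W$ and
\[
R:=(MM^T+\eta^2)^{-1},\qquad P:=\eta_1^2(M^TM+\eta_1^2)^{-1},\qquad w:=-M^TRF(x),\qquad e:=F(x)+Mw .
\]
We extend $P$ by zero on $V$. Since $e=\eta^2RF(x)$, the quantity that measures our progress is
\[
\Psi_\eta(x,V):=\langle F(x),RF(x)\rangle=|w|^2+|e|^2/\eta^2 .
\]
Draw independent standard Gaussian vectors $g_1,g_2\in E$ and define
\begin{equation}\label{eq:step}
v_i:=\frac{Pg_i}{|Pg_i|},\qquad
v_3:=-\frac{\gamma}{(d-1)\,\alpha\tr P}\;P\,D^2\langle e,F\rangle(x)\,v_1,\qquad
u:=w+\alpha v_1+\alpha v_2+v_3 .
\end{equation}
The vector $e$ is held constant in the differentiation. The next state is
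\[
x':=\frac{x+u/\sqrt d}{|x+u/\sqrt d|},\qquad V':=V+\R v_1+\R u .
\]
This consists of two moves of an exploration, because $u$ is determined by $g_1,g_2$ and the jet along $V+\R v_1$. If an expression is undefined or $u\in\R v_1$, we continue the exploration arbitrarily.

\begin{lemma}\label{lem:step}
Suppose that $\Psi_\eta(x,V)\le\Theta$ and that $M$ has property (b) of Lemma~\ref{lem:explore}. Then, except with conditional probability $e^{-ck}$,
\begin{equation}\label{eq:nondeg}
|Pg_1|,\,|Pg_2|\ge1,\qquad |u|^2\le C\sqrt\Theta,\qquad \dist(u,\R v_1)\ge\alpha/2,
\end{equation}
and, provided the new matrix $M'$ has property (a),
\[
\Psi_\eta(x',V')\le(1-\gamma/2)\,\Theta .
\]
\end{lemma}
\begin{proof}
We will choose $\beta$ first and then a small constant $\delta$. Until $\beta$ is chosen, $C$ does not depend on it, while the constant in $O_\beta(\cdot)$ may. We apply \eqref{eq:gauss} a bounded number of times with $t=\delta^2k$, and we discard the exceptional events.

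For $y\in W$ write
\[
F(x+y/\sqrt d)=F(x)+My+H(y).
\]
By Lemma~\ref{lem:explore}(1), $H(y)$ is a centered Gaussian vector with independent entries of variance $(1+|y|^2/d)^d-1-|y|^2$. This is at most $|y|^4$ when $|y|\le1$. Let $\hat e$ be a unit vector with $e=|e|\hat e$. The quadratic part of $\langle\hat e,H(y)\rangle$ is $\frac b2\langle\Gamma y,y\rangle$, where $b=\sqrt{(d-1)/d}$ and $\Gamma$ is a GOE matrix on $W$. Put $a:=\Gamma v_1$. Given $g_1$ and $g_2$, this vector is Gaussian with covariance $I+v_1v_1^T$, and
\[
v_3=-\frac{\gamma|e|}{b\,\alpha\tr P}\,Pa .
\]

\emph{The directions.} Property (b) says that $\tr P$ and $\tr P^2$ are of order $K\ge k$. We also have $\|P\|\le1$, $\|MP\|\le\eta_1$ and $\|MP\|_F^2\le\eta_1^2\tr P$. Hence $|Pg_1|$, $|Pg_2|$ and $|Pa|$ are of order $\sqrt K$, and
\[
\langle a,Pa\rangle=(1+O(\delta))\tr P .
\]
Let $q$ be any of $v_1$, $v_2$, $Pa/\sqrt K$. Then $|Mq|\le C\eta_1$. For each of a bounded number of vectors $y$ that are fixed before the Gaussian vector defining $q$ is drawn, we also have $|\langle q,y\rangle|\le C\delta|Py|$.

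The hypothesis gives $|e|\le\eta\sqrt\Theta$, so $v_3$ is $Pa/\sqrt K$ times a scalar of size at most $C\alpha$. It also gives $|w|\le\sqrt\Theta\le\alpha/\sqrt\beta$. For $\bar v:=\alpha v_1+\alpha v_2+v_3$ we obtain
\begin{equation}\label{eq:linear}
|M\bar v|\le C\alpha\eta_1,\qquad |\langle e,M\bar v\rangle|\le C\delta\alpha\eta_1|e|,\qquad |u|^2\le C(|w|^2+\alpha^2)\le C\beta\le1 .
\end{equation}
Moreover $\langle u,v_i\rangle=\alpha(1+O_\beta(\delta))$ for $i=1,2$, and $\langle v_1,v_2\rangle=O(\delta)$. This proves \eqref{eq:nondeg}.

\emph{The component along $\hat e$.} Put $s:=\langle u,v_1\rangle$. The vector $u$ depends on the remainder only through $a=\Gamma v_1$. Conditioning on $a$ gives
\[
\langle\hat e,H(u)\rangle=bs\langle a,u\rangle-\tfrac b2s^2\langle a,v_1\rangle+\zeta,
\]
where $\zeta$ is centered Gaussian with variance at most $|u|^4$. Here
\[
\langle a,v_3\rangle=-\frac{\gamma|e|}{b\alpha}(1+O(\delta)),\quad
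\langle a,u-v_3\rangle=O_\beta(\sqrt t\,\alpha),\quad
\langle a,v_1\rangle=O(\sqrt t),\quad
\zeta=O_\beta(\sqrt t\,\alpha^2).
\]
By \eqref{eq:parameters} we have $\sqrt t\,\alpha^2\le\delta\eta\sqrt\Theta$. Therefore
\begin{equation}\label{eq:gain}
\langle\hat e,H(u)\rangle=-\gamma|e|+O_\beta(\delta)\,\eta\sqrt\Theta .
\end{equation}

\emph{The other components.} Condition on the whole $\hat e$-component of the remainder. This fixes $u$ and $V'$ and leaves the other $m-1$ components untouched. Thus
\[
F(x+u/\sqrt d)=e_1+\tau z,\qquad e_1:=e+M\bar v+\langle\hat e,H(u)\rangle\hat e,
\]
where $0\le\tau\le|u|^2$ and $z$ is standard Gaussian in $\hat e^\perp$. The vector $z$ depends on the terms of degree zero in the coordinates of $W'$, and $M'$ depends on the terms of degree one. So $z$ is independent of $M'$.

By \eqref{eq:parameters}, \eqref{eq:linear} and \eqref{eq:gain},
\[
|e_1|^2/\eta^2\le(1-\gamma)|e|^2/\eta^2+C\sqrt\beta\,\gamma\Theta+O_\beta(\delta)\Theta .
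\]
Let $R':=(M'M'^T+\eta^2)^{-1}$, so that $\|R'\|\le\eta^{-2}$. If $M'$ has property (a), then $\langle z,R'z\rangle\le C\tr R'+Ct/\eta^2\le Cn/J$. Hence
\[
\tau^2\langle z,R'z\rangle\le C(|w|^4+\alpha^4)\,n/J\le C\beta^2|w|^2+C\beta\gamma\Theta .
\]
The cross term satisfies
\[
\tau|\langle e_1,R'z\rangle|\le C\tau\sqrt t\,|e_1|/\eta^2=O_\beta(\delta)\Theta .
\]
Normalizing $x+u/\sqrt d$ divides the value of $F$ by a number that is at least $1$. Adding the three estimates gives
\[
\Psi_\eta(x',V')\le(1-\gamma)|e|^2/\eta^2+C\beta^2|w|^2+\big(C\sqrt\beta\,\gamma+O_\beta(\delta)\big)\Theta .
\]
For small $\beta$, the first two terms together are at most $(1-\gamma)\Theta$. Choose $\beta$ with $C\sqrt\beta\le1/4$, and then choose $\delta$ so that the last error is at most $\gamma\Theta/4$.
\end{proof}

From now on $\beta$ and $\delta$ are fixed.

\subsection{Joining two solutions}

\begin{proposition}\label{prop:path}
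Let $p,p'\in\HS^n$ with $p\ne\pm p'$, and condition on $F(p)=F(p')=0$. With probability at least $1-e^{-ck}$, the points $p$ and $p'$ are joined by a path in $\cM$ of length at most $n^{C\log n}$.
\end{proposition}
\begin{proof}
Let $V_0$ be the span of $p,p'$ and choose $E\supset V_0$ as in Section~\ref{sec:explore}. Discard the event that \eqref{eq:sup} fails.

\emph{A retraction.} For a large constant $C_1$, let
\[
\Omega:=\{y\in\HS^n:\ \sigma(y)>1/(2n),\ |F(y)|<n^{-C_1}\}.
\]
Start the Newton flow $\dot y=-(DF(y)|_{y^\perp})^+F(y)$ at a point of $\Omega$. It multiplies $F(y)$ by $e^{-t}$ and travels at most $4n|F(y)|$, so $\sigma$ stays above $1/(4n)$. The derivative of the vector field is minus an orthogonal projection, up to an error of norm $n^C|F(y)|$. The limit of the flow is therefore a locally $2$-Lipschitz map $\pi\colon\Omega\to\cM$, and it fixes $\Omega\cap\cM$.

\emph{Runs.} Let $C_0$ be a large constant. Let $T=O(\log n)$ be the least integer with $\lambda_0:=\beta(1-\gamma/6)^T\le n^{-C_0}$. Draw $2T$ Gaussian vectors once and for all, and discard the event that one of them has norm above $n$.

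For a unit vector $x_0\in V_0$ and $\lambda\in[\lambda_0,\beta]$, the \emph{run} with parameter $(x_0,\lambda)$ starts at the state $(x_0,V_0)$. It performs the steps \eqref{eq:step} for $i=0,\dots,T-1$, at the levels
\[
\Theta_i:=\min\big(\lambda,\ \beta(1-\gamma/6)^i\big).
\]
We consider a path $\mathcal P$ of parameters made of three pieces:
\begin{enumerate}
\item $x_0=p$, and $\lambda$ increases from $\lambda_0$ to $\beta$;
\item $\lambda=\beta$, and $x_0$ moves from $p$ to $p'$ on a great circle;
\item $x_0=p'$, and $\lambda$ decreases to $\lambda_0$.
\end{enumerate}

\emph{A fixed run.} Fix a parameter on $\mathcal P$. We claim that, except with probability $e^{-ck}$, at every stage $i$ the quantity $\Psi$ computed at level $\Theta_i$ is at most $\Theta_i$.

On the first and third pieces it is initially zero. On the second piece the entries of $F(x_0)$ are independent centered Gaussians of variance at most one. So $|F(x_0)|^2\le2n$ except with probability $e^{-cn}$, and then $\Psi\le|F(x_0)|^2/\eta^2\le2\beta^2\le\beta$.

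Lowering the level from $\Theta_i$ to $\Theta_{i+1}$ multiplies $\eta$ by at least $1-\gamma/6$. Hence it multiplies $\Psi$ by at most $(1-\gamma/6)^{-2}$. Since $1-\gamma/2\le(1-\gamma/6)^3$, the claim follows by induction from Lemma~\ref{lem:step} and Lemma~\ref{lem:explore}(2) with $r=2T$. In particular, the last point $x_T$ satisfies
\begin{equation}\label{eq:small}
|F(x_T)|^2\le(\|M\|^2+\eta^2)\lambda_0\le n^{C-C_0}.
\end{equation}

We next show that $\sigma(x_T)\ge1/n$, except with probability $e^{-ck}$. The run depends on $F$ only through $F|_E$. So $M_0:=d^{-1/2}DF(x_T)|_{E^\perp}$ is a standard Gaussian $m\times\lfloor k/2\rfloor$ matrix independent of the run. Let $Y\subset\R^m$ be spanned by the left singular vectors of the last matrix $M$ whose singular values are below $ck/\sqrt n$. By property (c), $\dim Y\le k/8$. Except with probability $e^{-ck}$, we therefore have $|M_0^Ty|\ge c\sqrt k\,|y|$ for all $y\in Y$, and $\|M_0\|\le C\sqrt n$.

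Write a unit vector as $y=y_1+y_2$ with $y_1\in Y$ and $y_2\perp Y$. If $|y_2|\ge n^{-1/2}$, then $|M^Ty|\ge ck/n\ge1/n$. Otherwise $|M_0^Ty|\ge c\sqrt k/2-C\ge1$. The domains of $M$ and $M_0$ are orthogonal subspaces of $x_T^\perp$, so $\sigma(x_T)\ge1/n$.

Call a parameter \emph{good} if all of the above holds, including properties (a)--(c) and \eqref{eq:nondeg} at every step.

\emph{All runs at once.} Represent a state by $x$ and the orthogonal projection onto $W$. A step is then a Lipschitz function of the level, composed with a bounded number of matrix operations, normalizations, and evaluations of $F$, $DF$ and $D^2F$. Along a good run, everything that is inverted is bounded below by $n^{-C}$. These quantities are $\eta$, $\eta_1$, $\alpha$, $\tr P$, $|Pg_i|$ and $\dist(u,\R v_1)$. By \eqref{eq:sup}, there is a constant $C_2$ such that each step is $n^{C_2}$-Lipschitz within distance $n^{-C_2}$ of the data of a good run.

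Take a net of $\mathcal P$ of mesh $n^{-C_3T}$, with $C_3$ large, that contains both endpoints. It has $e^{O(\log^2n)}$ points. Since $k\ge C\log^2n$, all of them are good except with probability $e^{-ck}$. On this event the run is well defined for every parameter on $\mathcal P$. Its output $x_T$ is $n^{O(T)}$-Lipschitz in the parameter and lies within $n^{-C_0}$ of the output of a good run. By \eqref{eq:small} and the bound on $\sigma(x_T)$, all outputs lie in $\Omega$ if $C_0$ is large.

At the endpoints of $\mathcal P$ every level equals $\lambda_0$. By \eqref{eq:nondeg}, the two outputs are then within $CT\lambda_0^{1/4}$ of $p$ and $p'$, respectively. For large $C_0$, the short arcs joining them to $p$ and $p'$ also lie in $\Omega$. We have found a path in $\Omega$ from $p$ to $p'$ of length $n^{O(\log n)}$. Its image under $\pi$ is the required path.
\end{proof}

\subsection{From two points to the volume}
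\begin{proof}[Proof of Theorem \ref{thm:giant}]
Let $\mathcal B\subset\cM\times\cM$ be the set of pairs that are not joined by a path as in Proposition~\ref{prop:path}. Put $q=\langle p,p'\rangle$. The Kac--Rice formula gives
\[
\E\vol(\mathcal B)=\iint_{\HS^n\times\HS^n}\frac{\E\big[\Jac(p)\Jac(p')\,\mathbf 1_{(p,p')\in\mathcal B}\ \big|\ F(p)=F(p')=0\big]}{(2\pi)^m(1-q^{2d})^{m/2}}\,\dd p\,\dd p' .
\]
Under the conditioning, the rows of $DF(p)|_{p^\perp}$ are i.i.d.\ centered Gaussian with covariance at most $d\cdot I$. So the conditional fourth moment of $\Jac(p)$ is at most the unconditional one, and likewise at $p'$. By H\"older's inequality, \eqref{eq:moments} and Proposition~\ref{prop:path}, the numerator is at most $n^Ce^{-ck}\,\overline{\Jac}^{\,2}$.

For independent uniform points of $\HS^n$, the density of $q$ is at most $\sqrt n\,(1-q^2)^{(n-2)/2}$. Since $m\le n-2$, the mean of $(1-q^{2d})^{-m/2}$ is at most $2\sqrt n$. We conclude that
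\[
\E\vol(\mathcal B)\le n^Ce^{-ck}\big(\E\vol(\cM)\big)^2 .
\]
Markov's inequality and \eqref{eq:conc} prove part (2), with a smaller $c$. If the components of $\cM$ have measures $\mu_1,\mu_2,\dots$, then part (2) gives $\max_i\mu_i\ge\sum_i\mu_i^2\ge1-e^{-ck}$. This proves part (1).
\end{proof}

\section{Proof of Theorem \ref{thm:mixing}}\label{sec:mixing}

In this section $d$ is fixed and $\rho:=n/k\le\sqrt{\log n}$.

\subsection{A homotopy that nearly preserves measure}
Consider triples $(G,\dot G,x)$, where $G,\dot G$ are systems, $x\in\HS^n$ and $G(x)=0$. Let $\Pi$ be the law under which $x$ is uniform, $G$ is a Kostlan system conditioned on $G(x)=0$, and $\dot G$ is an independent Kostlan system. For a triple, $\sigma$ and $\Jac$ refer to $G$ at $x$. By the coarea formula, $\Pi$ disintegrates as
\begin{equation}\label{eq:disint}
\Pi=\mathrm{Kostlan}(\dd G)\;\mathrm{Kostlan}(\dd\dot G)\;\frac{\overline{\Jac}}{\Jac}\,\tilde\mu_G(\dd x),
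\end{equation}
where $\tilde\mu_G$ is the volume measure on the zero set of $G$, divided by $\E\vol(\cM)$.

On the set where $\sigma>0$, consider the flow
\[
G_\theta=G\cos\theta+\dot G\sin\theta,\qquad \dot G_\theta=\frac{\dd G_\theta}{\dd\theta},\qquad
\frac{\dd x_\theta}{\dd\theta}=X:=-\big(DG_\theta(x_\theta)|_{x_\theta^\perp}\big)^+\dot G_\theta(x_\theta).
\]
It preserves the Gaussian law of the pair of systems. It also preserves the value $G(x)$, even when that value is nonzero. Its Jacobian with respect to $\Pi$ is therefore $\exp\int\diver X\,\dd\theta$, where the divergence is taken in $x$ on $\HS^n$.

Let $L:=A'\log n$ for a large constant $A'$, and let $c_0$ be a small constant. Call a triple \emph{regular} if
\[
\sigma\ge c_0k/\sqrt n,\qquad |\diver X|\le L,\qquad |\log(\Jac/\overline{\Jac})|\le L .
\]
Call it \emph{weakly regular} if the same holds with $c_0/2$ and $2L$ in place of $c_0$ and $L$. A trajectory is weakly regular if all its triples are. Along such a trajectory of duration at most $\pi/2$, the Jacobian of the flow lies between $e^{-\pi L}$ and $e^{\pi L}$.

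\begin{lemma}\label{lem:regular}
For large $n$, a triple with law $\Pi$ fails to be regular with probability at most $n^{-cA'^2}$.
\end{lemma}
\begin{proof}
Put $B:=DG(x)|_{x^\perp}$ and $y:=\dot G(x)$. By Lemma~\ref{lem:singular} and \eqref{eq:gauss}, except with probability $e^{-ck}$ the bound on $\sigma$ holds and
\[
\|B^+\|_F^2\le C\rho,\qquad |B^+y|^2\le C\rho,\qquad k\,|(BB^T)^{-1}y|^2\le C\rho^2 .
\]
The derivative of $B\mapsto B^+y$ in a direction $B'$ is
\[
-B^+B'B^+y+(I-B^+B)B'^T(BB^T)^{-1}y,
\]
and $I-B^+B$ is a projection of rank $k$. Since $G(x)=0$, the Hessian of $G$ on the sphere is $D^2G(x)|_{x^\perp}$. Given $B$ and $y$, the divergence of $X$ is thus a linear functional of the independent Gaussian tensors $D\dot G(x)|_{x^\perp}$ and $D^2G(x)|_{x^\perp}$. Its variance is at most
\[
C\big(\|B^+\|_F^2+\|B^+\|_F^2\,|B^+y|^2+k\,|(BB^T)^{-1}y|^2\big)\le C\rho^2\le C\log n .
\]
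This bounds the probability that $|\diver X|>L$. By \eqref{eq:moments} with large positive and negative $p$, the condition on $\Jac$ fails with probability smaller than any fixed power of $n$.
\end{proof}

\subsection{The weak Poincar\'e inequality}
\begin{proof}[Proof of Theorem \ref{thm:mixing}(1)]
Let $e_0$ be the first basis vector. Take independent Kostlan systems $G^0,G^1$ conditioned to vanish at $e_0$, and independent Haar matrices $U^0,U^1\in SO(n+1)$, all independent of $F$. Let $Q$ be a skew-symmetric logarithm of $(U^0)^{-1}U^1$ with $\|Q\|\le\pi$. For $t\in[0,\pi/2]$ put
\[
U^{(t)}:=U^0e^{2tQ/\pi},\qquad G^{(t)}:=(G^0\cos t+G^1\sin t)\circ(U^{(t)})^{-1}.
\]
For each $t$, the triple $(G^{(t)},F,U^{(t)}e_0)$ has law $\Pi$, because $U^0$ is independent of $Q$. Run the flow from this triple until $\theta=\pi/2$. If it exists that long, it ends at a triple $(F,-G^{(t)},x^{(t)})$, so $x^{(t)}\in\cM$. The trajectories for $t=0$ and $t=\pi/2$ are independent given $F$.

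\emph{All trajectories are weakly regular.} Discard the event that $F$, $G^0$ or $G^1$ violates \eqref{eq:sup}. As long as $\sigma\ge c_0k/(4\sqrt n)$, the pseudoinverse has norm at most $C\rho/\sqrt n$. The derivative of $X$ in $x$ then has norm at most $C\rho^2\le C\log n$. By Gr\"onwall's inequality, the point $x_\theta$ and the three quantities that define regularity are $n^{C_4}$-Lipschitz in $(t,\theta)$, where $C_4$ does not depend on $A'$.

Take a grid in $(t,\theta)$ of mesh $n^{-C_4-2}$. At a grid point, consider the event that the trajectory is weakly regular before time $\theta$ but its triple at time $\theta$ is not regular. By the bound on the Jacobian, this event has probability at most $e^{\pi L}n^{-cA'^2}$. If it occurs at no grid point, the Lipschitz bound shows that all trajectories exist until $\pi/2$ and are weakly regular. This holds except with probability
\[
\varepsilon:=n^{C+\pi A'-cA'^2}.
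\]
The same bound applies to a single trajectory started from $\Pi$ and run backwards.

\emph{The law of an endpoint.} Let $\nu_F$ be the conditional law of $x^{(t)}$ given $F$, restricted to the event that its trajectory is weakly regular. It does not depend on $t$. For $x\in\cM$, let $r(x)$ be the probability over $\dot G$ that the backward trajectory from $(F,\dot G,x)$ is weakly regular for time $\pi/2$. Write $\tilde\mu:=\tilde\mu_F$. A change of variables along the flow and \eqref{eq:disint} give, for almost every $F$,
\begin{equation}\label{eq:sandwich}
e^{-6L}\,r\,\tilde\mu\le\nu_F\le e^{6L}\,\tilde\mu .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:moments}, we have $\E\int(1-r)\,\dd\tilde\mu\le n\sqrt\varepsilon$.

With probability $1-o(1)$, the system $F$ therefore satisfies three conditions. First, $\frac12\le\tilde\mu(\cM)\le2$. Second, $\int(1-r)\,\dd\tilde\mu\le n^2\sqrt\varepsilon$. Third, given $F$, the family of trajectories fails as above with probability at most $n\varepsilon$. Fix such an $F$.

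\emph{Conclusion.} When the family does not fail, $t\mapsto x^{(t)}$ is an $n^{C_4}$-Lipschitz path in $\cM$, so
\[
|g(x^{(0)})-g(x^{(\pi/2)})|^2\le Cn^{2C_4}\int_0^{\pi/2}|\nabla g(x^{(t)})|^2\,\dd t .
\]
Take expectations and use $|g|\le1$ and the upper bound in \eqref{eq:sandwich}. This gives
\[
\iint|g(x)-g(y)|^2\,\dd\nu_F\,\dd\nu_F\le Cn^{2C_4}e^{6L}\int|\nabla g|^2\,\dd\tilde\mu+4n\varepsilon .
\]
The lower bound in \eqref{eq:sandwich} now yields
\[
\Var_\mu(g)\le Cn^{2C_4}e^{18L}\int|\nabla g|^2\,\dd\mu+C\big(e^{12L}n\varepsilon+n^2\sqrt\varepsilon\big).
\]
The exponent of $n$ in $\varepsilon$ is negative and quadratic in $A'$, while that in $e^{L}$ is linear. For large $A'$, the last term is at most $n^{-A}$.
\end{proof}

\subsection{Mixing from a point}
\begin{proof}[Proof of Theorem \ref{thm:mixing}(2)]
Let $p_t(x,y)$ be the density of $P_t(x,\cdot)$ with respect to $\mu$, and let
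\[
S(t):=\iint p_t\log p_t\,\dd\mu\,\dd\mu\ge0 .
\]
We first give a crude bound on $S$ at a small time.

Put $\varepsilon_0:=e^{-n^2}$. Suppose that \eqref{eq:sup} holds and that $\sigma\le\varepsilon_0$ somewhere on $\cM$. Then some point $y$ of a fixed $\varepsilon_0$-net of $\HS^n$ has $|F(y)|\le n^C\varepsilon_0$ and $\sigma(y)\le n^C\varepsilon_0$. The second inequality forces some row of $DF(y)|_{y^\perp}$ to lie within $n^C\varepsilon_0$ of the span of the others, which has codimension $k+1$. So the probability at each point is at most $n^{Cn}\varepsilon_0^{m+k+1}$. The net has at most $n^{Cn}\varepsilon_0^{-n}$ points. Hence $\sigma\ge\varepsilon_0$ on $\cM$ with probability $1-o(1)$.

On this event the second fundamental form of $\cM$ is at most $n^C/\varepsilon_0$, and intrinsic balls of radius $\varepsilon_0^2$ have volume at least $e^{-Cn^3}$. By \eqref{eq:conc} we may assume $\vol(\cM)\le e^{Cn}$. The Li--Yau Harnack inequality \cite{LY}, integrated over such a ball, bounds the heat kernel at time $t_0:=\varepsilon_0^4$ by $e^{Cn}$ divided by the volume of the ball. Thus $S(t_0)\le Cn^3$.

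The map $g_t(x):=\sqrt{p_t(x,\cdot)}$ takes values in the unit sphere of $L^2(\mu)$, and the heat equation gives $S'(t)=-4\int|\nabla g_t|^2\,\dd\mu$. For every $T>0$, some $t\in[t_0,t_0+T]$ therefore satisfies $\int|\nabla g_t|^2\,\dd\mu\le Cn^3/T$. Since $\mu$ is stationary,
\[
\int\TV(P_t(x,\cdot),\mu)\,\dd\mu(x)\le\iint|g_t(x)-g_t(y)|\,\dd\mu\,\dd\mu\le\sqrt{2\Var_\mu(g_t)} .
\]
Apply part (1) with $2A+1$ in place of $A$, and let $T$ be a sufficiently large power of $n$. The right side is then at most $n^{-A}$. The left side does not increase with $t$, which finishes the proof.
\end{proof}

\begin{remark}\label{rem:start}
The homotopy also supplies a starting point. By \eqref{eq:sandwich}, the endpoint of one trajectory has density at most $n^{C}$ with respect to $\mu$, outside an event of probability $o(1)$. Apply Theorem~\ref{thm:mixing}(2) with $A>C$. It shows that Brownian motion from this point is within total variation distance $o(1)$ of $\mu$ after polynomial time. Only one real solution curve is followed, whereas a slice requires $d^m$ complex solutions.
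\end{remark}

\section{Comparison with previous work}\label{sec:comparison}

The closest work on solving these systems is that of Montanari and Subag \cite{MS}; see also the survey \cite{SubagSurvey}. For $d$ at most of order $n^2$, they find one solution by Hessian descent when $k\ge C\sqrt{n\log n}$. Their analysis controls the Hessian at every point of the sphere, which is what forces $k^2$ to exceed $n\log n$. A similar square-root threshold governs the absence of spurious minima in low-rank semidefinite programming \cite{BVB}. We control the system only along a subspace of dimension $O(\log n)$. As a by-product, one run in Section~\ref{sec:giant} finds a point of the set $\Omega$ in $O(\log n)$ steps when $k\ge C\log^2n$.

Several ingredients of Section~\ref{sec:giant} are known. Hessian steps with orthogonal increments are due to Subag \cite{SubagGround}. The vector $w$ is a Levenberg--Marquardt step. Conditioning a Gaussian input on adaptive queries is Bolthausen's technique \cite{Bolthausen}. What we add is the combination of the two steps at a common scale, which gains a constant factor each time, and its use on a continuous family of inputs.

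The topology of solution sets of random equations in high dimension has been studied with methods of statistical physics, notably by Kent-Dobias \cite{KD}, who computes an average Euler characteristic. In fixed dimension, Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV} proved that certain Gaussian fields have an unbounded nodal hypersurface. Theorem~\ref{thm:giant} concerns a different regime, in which the codimension grows with $n$, and it gives one component with nearly all the volume.

In Section~\ref{sec:mixing}, the start system with a planted zero comes from the complex homotopy method of Beltr\'an and Pardo \cite{BP}. Controlling a flow through the tails of its divergence goes back to Cruzeiro \cite{Cruzeiro}, and the rotation between two Gaussian inputs is the device of Maurey and Pisier \cite{Pisier}. Weak Poincar\'e inequalities are treated in \cite{RW}. Huang, Mohanty, Rajaraman and Wu \cite{HMRW} proved such inequalities for spherical spin glasses at high temperature, following the sampling result \cite{HMP}. Their measures have a density on the sphere and their proof uses stochastic localization. Our measure is supported on the exact solutions.

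\section{Discussion}\label{sec:discussion}

For a typical system with many equations, we have shown that disconnectedness costs a local sampler only a negligible fraction of the volume. When the dimension is at least $n/\sqrt{\log n}$, we have also shown that Brownian motion mixes in polynomial time.

The two ranges do not match. For $C\log^2n\le k<n/\sqrt{\log n}$ we obtain paths but no mixing bound, because we do not show that the paths of Section~\ref{sec:giant} are evenly spread. For $k<C\log^2n$ we do not know whether there is a giant component. Finally, Theorem~\ref{thm:mixing} concerns the continuous process. We have not analyzed the step size needed by its discretizations in \cite{LRS,ZHG}.

\end{document}
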